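\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the $L^1$-algebra of a $p$-adic algebraic group}
\author{Claude}
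\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of points of a connected linear algebraic group over a $p$-adic field. We determine, in terms of the coadjoint orbits of $G$, when Wiener's Tauberian theorem holds for $L^1(G)$, when $L^1(G)$ is Hermitian, when it is $*$-regular, and when it has a unique $C^*$-norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The content of this paper}

\subsubsection{}
Let $F$ be a finite extension of $\mathbb Q_p$, let $\bG$ be a connected linear algebraic group over $F$, not assumed reductive, and let $G:=\bG(F)$. We consider four properties, each of which is a classical theorem in the case of an abelian group. Below, $\ker\pi$ denotes the kernel in $L^1(G)$ of a representation $\pi$.
\begin{itemize}
\item $G$ is \textbf{Hermitian} if all self-adjoint elements of $L^1(G)$ have real spectrum.
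\item $G$ is \textbf{Wiener} if every proper closed two-sided ideal of $L^1(G)$ lies in $\ker\pi$ for some irreducible unitary $\pi$.
\item $G$ is \textbf{$*$-regular} if, for unitary $\pi$ and $\rho$, the inclusion $\ker\rho\subset\ker\pi$ implies that $\pi$ is weakly contained in $\rho$.
\item $G$ is \textbf{$C^*$-unique} if $L^1(G)$ has only one $C^*$-norm.
\end{itemize}

\subsubsection{}
It is an old problem to decide which locally compact groups have these properties (see \cite{Le} and \cite[Chapter 12]{Pa}). We solve it for all our groups $G$. Call a $G$-orbit $\Omega\subset\fg^*$ \textbf{hyperbolic} if some cocharacter $\mathbb G_m\to\bG$ defined over $F$ fixes a point of $\Omega$ but does not fix all of its points. The answer (Theorems \ref{thm herm}, \ref{thm wiener} and \ref{thm unique}) is the following.
\begin{enumerate}
\item $G$ is Hermitian if and only if it is $*$-regular, if and only if no coadjoint orbit is hyperbolic.
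\item $G$ is Wiener if and only if no \emph{closed} coadjoint orbit is hyperbolic.
\item $G$ is $C^*$-unique if and only if it is amenable and the union of the non-hyperbolic coadjoint orbits is \emph{dense}.
\end{enumerate}
The first condition can be read off from the weights of a maximal split torus (Corollary \ref{cor weights}). Among non-Hermitian groups, the other two conditions are independent of each other (\S\ref{ssec examples}).

\subsubsection{}
The proofs attach to a simple $L^1(G)$-module an orbit in the dual of the unipotent radical, and then use an idempotent which sees only a compact part of this orbit. This replaces $L^1(G)$ by a finite-dimensional algebra, and no spectral synthesis is needed. The method depends on idempotents and on the orbit method, and we do not treat Archimedean fields or fields of positive characteristic.

\subsection{Relation to earlier work}

\subsubsection{}
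Compactly generated groups of polynomial growth are Hermitian and Wiener (\cite{Lo}, \cite{Lu}), and all groups of polynomial growth are $*$-regular (\cite{BLSV}). Semidirect products of abelian groups are Wiener (\cite{Le}). Hermitian groups are amenable (\cite{SW}). For exponential solvable real Lie groups, the counterpart of (1) is due to Boidol \cite{Bo1} and Poguntke \cite{Po}. Solvable Lie groups which are not Wiener, or not $C^*$-unique, appear in \cite{LP} and \cite{Bo2}. A condition on closed orbits similar to that in (2) occurs in the study of sub-Laplacians in \cite{HLM}. As far as we know, none of (1)--(3) was available for $p$-adic groups, and no counterpart of (2) is known for solvable Lie groups.

\subsubsection{}
Several ideas are taken from the real case. The argument of Claim \ref{clm nonamenable} is the one used for semisimple Lie groups by Naimark and by Duflo. The estimate (\ref{eq decay}) is a form of the realization of induced representations on $L^q$-spaces used in \cite{LP} and \cite{Po}. Restricting to a normal subgroup of polynomial growth (Proposition \ref{prop regular}), and using analytic continuation to violate regularity, go back to Boidol. The set $W(E)$ of \S\ref{ssec lemmas} is modeled on the passage to the limit over compact subgroups in \cite{BS}.

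\subsection{Notations}

\subsubsection{}
Boldface letters denote algebraic groups over $F$, the corresponding plain letters their groups of points, and gothic letters their Lie algebras. Topological terms refer to the $p$-adic topology. We fix a uniformizer $\varpi$, a non-trivial additive character $\psi$ of $F$, and a Levi decomposition $\bG=\bN\rtimes\bR$, where $\bN$ is the unipotent radical.

\subsubsection{}
We regard $L^1(G)$ as an algebra of measures and write convolution as a product. The locally constant compactly supported measures form a dense $*$-subalgebra $\cH(G)$. Elements of $\cH(N)$ are also viewed as measures on $G$. We put ${}^g\mu:=\delta_g\mu\delta_{g^{-1}}$, and denote by $e_K$ the Haar probability measure of a compact subgroup $K$. A projection is a self-adjoint idempotent.

\subsubsection{}
Banach representations are strongly continuous and isometric. A \textbf{simple module} is an algebraically irreducible $L^1(G)$-module with non-zero action. It is the quotient of $L^1(G)$ by a closed left ideal, hence a Banach representation, and its endomorphisms are scalars. Weak containment is denoted by $\prec$.

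\section{Orbits and supports}

\subsection{Recollections}

\subsubsection{}\label{sssec orbits}
In an algebraic representation of $\bG$, an orbit $Gv$ is open and closed in the set of $F$-points of $\bG v$, and is homeomorphic to $G/G_v$ (\cite[Chapter 3]{PR}). So it is locally closed, and its boundary consists of orbits of smaller dimension. In particular, a non-empty closed invariant set contains a closed orbit. Orbits of unipotent groups are closed.

\subsubsection{}\label{sssec kirillov}
We use Kirillov theory for $N$ (\cite{Mo}, \cite{Ho}, \cite{BS}). Given $f\in\fn^*$ and a polarization $\fm$ at $f$, the unitary representation $\Ind_M^N(\psi\circ f\circ\log)$ is irreducible and admissible. Its smooth vectors are therefore the locally constant functions with compact support modulo $M$. It depends only on $x:=Nf$, and we denote it by $\pi_x$. Its character, pulled back to $\fn$, is the Fourier transform of an invariant measure on $x$. The map $x\mapsto\pi_x$ is a homeomorphism from
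$$X:=\fn^*/N$$
onto the unitary dual of $N$.

The letter $O$ always denotes an $R$-orbit in $X$, and $\widetilde O\subset\fn^*$ its preimage, which is a $G$-orbit. By \S\ref{sssec orbits}, $O$ is locally closed and homeomorphic to $R/R_x$, for $x=Nf\in O$. Here $R_x$ is the group of points of the image $\bR_x$ of $\bG_f$ in $\bR$. A subset of $\fg^*$ \textbf{lies over} $O$ if its restriction to $\fn$ is contained in $\widetilde O$.

\subsubsection{}\label{sssec AF}
Say that $\mu\in\cH(N)$ vanishes at $x$ if $\pi_x(\mu)=0$. Since $N$ is an increasing union of compact open subgroups, $\cH(N)$ is an increasing union of finite-dimensional $C^*$-algebras. Its two-sided ideals therefore correspond to the closed two-sided ideals of $C^*(N)$ (\cite{Br}). In other words, they are in bijection with the closed subsets of $X$, a subset corresponding to the ideal of all elements vanishing on it. For a projection $e\in\cH(N)$, the set
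$$X_e:=\{x\in X \ |\ \pi_x(e)\ne0\}$$
is open and quasi-compact (\cite[\S3.3]{Di}), and such sets form a basis of the topology.

Given a smooth or Banach representation $E$ of a subgroup of $G$ containing $N$, we denote by $\supp E\subset X$ the closed set corresponding to its annihilator in $\cH(N)$. Thus $\mu E=0$ if and only if $\mu$ vanishes on $\supp E$.

\subsubsection{}\label{sssec mackey}
Since $N$ is of type I and the $R$-orbits in $X$ are locally closed, Mackey's theorem \cite{Ma} applies. Given $x\in O$, induction is a bijection from the (non-empty) set of classes of irreducible unitary representations of $NR_x$ which restrict to multiples of $\pi_x$, onto the set of classes of irreducible unitary representations of $G$ with support $\overline O$. We will also use that $G$ is of type I (\cite{BE}).

\subsection{Case of non-amenable $G$}

\subsubsection{}
The next lemma is our obstruction to the Wiener property.

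\begin{lemma}\label{lem obstruction}
Let $V$ be an irreducible admissible smooth representation of $G$ with bounded matrix coefficients. If a self-adjoint $\phi\in\cH(G)$ has a non-real eigenvalue on $V$, then $G$ is neither Hermitian nor Wiener.
\end{lemma}

\begin{proof}
Let $I\subset L^1(G)$ consist of the measures which annihilate all matrix coefficients of $V$. It is a proper closed two-sided ideal. Let $K$ be any compact open subgroup under which $\phi$ is biinvariant. The action of $e_K\cH(G)e_K$ on $V^K$ extends by continuity to a surjection $e_KL^1(G)e_K\to\End(V^K)$, whose kernel lies in $I$. So $\phi$ has non-real spectrum. If $I\subset\ker\pi$ for a unitary $\pi\neq 0$, take $K$ so small that $\pi^K\ne0$. Then $\pi^K$ is a non-zero unital $\End(V^K)$-module, so $\phi$ has a non-real eigenvalue on it. This is impossible.
\end{proof}

\begin{claim}\label{clm nonamenable}
Suppose that the derived group of $\bR$ is isotropic. Then $G$ is not amenable, it has a closed hyperbolic coadjoint orbit, and it has none of the four properties.
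\end{claim}

\begin{proof}
It is standard that $R$, and hence $G$, is not amenable. So the regular representation is faithful on $L^1(G)$ but not on $C^*(G)$, and $G$ is neither $C^*$-unique nor $*$-regular.

Let $\lambda$ be a non-central cocharacter of $\bR$, and identify $\fr\cong\fr^*\cong\fn^\perp\subset\fg^*$. The element $d\lambda(1)$ is semisimple, so its orbit is closed. It is fixed by $\lambda$, which acts non-trivially on the tangent space to the orbit.

Let $B\subset R$ be a minimal parabolic subgroup and $K$ a compact open subgroup with $R=BK$. Let $V_s$ be the admissible representation of $R$ on smooth $(\frac12+s)$-densities on $B\backslash R$. By H\"older's inequality its matrix coefficients are bounded for $|{\rm Re}\,s|<\frac12$. The algebra $e_K\cH(R)e_K$ acts on the line $V_s^K$ by a character which is entire in $s$. This character is not constant in $s$: it is given by the function $1$ at $s=-\frac12$ and by Harish-Chandra's function at $s=0$. By the open mapping theorem, for some $s$ in our strip it takes a non-real value on a self-adjoint element. Now inflate the irreducible $K$-spherical subquotient of $V_s$ to $G$ and apply Lemma \ref{lem obstruction}.
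\end{proof}

\subsubsection{}
This proves our theorems in the isotropic case. \emph{From now on, except in the statements of the three theorems, we assume that the derived group of $\bR$ is anisotropic.} Then the maximal split torus $\bA\subset\bR$ is central, $R/A=(\bR/\bA)(F)$ is compact, and $G$ is amenable. Every cocharacter of $\bG$ is conjugate under $N$ to a cocharacter of $\bA$. By a \textbf{weight} we mean a weight of $\bA$ on $\fn$.

\subsection{Hyperbolic orbits}

\subsubsection{}
Let $\bA_O$ be the identity component of $\bA\cap\bR_x$, which does not depend on $x\in O$. Let $\Lambda_O$ be the discrete group of elements $\lambda(\varpi)$, where $\lambda$ runs over the cocharacters of $\bA_O$. It is central in $R$. It is cocompact in $R_x$, because $\bR_x/(\bA\cap\bR_x)$ is a closed subgroup of $\bR/\bA$.

\begin{lemma}\label{lem hyperbolic}
Every $x\in O$ contains a point $f$ fixed by $A_O$. Given such an $f$ and a coadjoint orbit $\Omega$ over $O$, the following are equivalent:
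\begin{enumerate}
\item $\Omega$ is hyperbolic.
\item $A_O$ acts non-trivially on $\widetilde O$.
\item $A_O$ acts non-trivially on $\fn/\fn_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer in $\bN\bA_O$ of a point of $x$ maps onto $\bA_O$ with unipotent kernel. A maximal torus of this stabilizer is thus a maximal torus of $\bN\bA_O$, so it is $N$-conjugate to $\bA_O$. This gives $f$.

Since $\fg^*=\fn^*\oplus\fr^*$ and $A$ acts trivially on $\fr^*$, a cocharacter of $\bA$ fixes $\ell\in\fg^*$ exactly when it fixes $\ell|_\fn$. It fixes some point of $\widetilde O$ exactly when it factors through $\bA_O$. Hence (1) and (2) are equivalent. As $\fn/\fn_f$ is the tangent space to $Nf$, (3) implies (2). If (3) fails, the orbit of $f$ under the centralizer of $\bA_O$ in $\bN$ is closed and of full dimension in $\bN f$, so equal to it. Then $A_O$ fixes $Nf$ pointwise, and hence also $\widetilde O=RNf$.
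\end{proof}

We call $O$ \textbf{hyperbolic} if these conditions hold. By the lemma, $\bA_O$ is the identity component of the stabilizer in $\bA$ of a vector of $\fn^*$, so only finitely many tori $\bA_O$ occur.

\begin{corollary}\label{cor weights}\
\begin{enumerate}
\item There are no hyperbolic orbits if and only if $\alpha\in\mathbb Q\cdot(\alpha+\beta)$ for all weights $\alpha,\beta$ with $[\fn_\alpha,\fn_\beta]\ne0$.
\item The union of the hyperbolic orbits in $X$ either has non-empty interior or is nowhere dense.
\end{enumerate}
\end{corollary}

\begin{proof}
For a cocharacter $\lambda$ of $\bA$, let $Y_\lambda$ be the set of $\lambda$-fixed $f\in\fn^*$ which are non-zero on some $[\fn_\alpha,\fn_\beta]$ with $\langle\alpha+\beta,\lambda\rangle=0\ne\langle\alpha,\lambda\rangle$. Since $\fn_f$ is the radical of the form $f([\cdot,\cdot])$, these are exactly the $\lambda$-fixed $f$ for which $\lambda$ acts non-trivially on $\fn/\fn_f$. So the union of the hyperbolic $\widetilde O$ is $\bigcup_\lambda NY_\lambda$, and (1) follows.

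There are finitely many sets $Y_\lambda$, each Zariski open in a linear subspace. If some action map $N\times Y_\lambda\to\fn^*$ is dominant, it is a submersion at some point, and its image has interior. Otherwise the union lies in a proper subvariety.
\end{proof}

\subsubsection{}
For the other orbits we will use the following.

\begin{lemma}\label{lem central}
If $O$ is not hyperbolic, there is a closed subgroup $N_O\subset N$, normal in $G$, such that $A_O$ is central in $G/N_O$ and $N_O$ acts trivially in every representation with support in $\overline O$.
\end{lemma}

\begin{proof}
Let $\fn_O$ be the common kernel of the functionals in $\widetilde O$. It is a $G$-stable ideal, and it contains all the non-trivial weight spaces of $\bA_O$. Put $N_O:=\exp\fn_O$. It acts trivially on $\pi_x$ for $x\in O$. So, for $n\in N_O$ and $\mu\in\cH(N)$, the element $\delta_n\mu-\mu$ vanishes on $O$, and hence on $\overline O$.
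\end{proof}

\subsection{The support of an irreducible representation}

\begin{lemma}\label{lem support}
Let $E$ be a topologically irreducible Banach representation of $G$. Then $\supp E=\overline O$ for a unique orbit $O$.
\end{lemma}

\begin{proof}
The set $S:=\supp E$ is non-empty and $R$-stable. Let $U$ be a non-empty $R$-stable open subset of $S$, and choose a projection $e$ with $\emptyset\ne X_e\cap S\subset U$. The spaces ${}^ge\,E=g\,eE$, for $g\in G$, span a dense subspace of $E$. If a projection $e'$ vanishes on $U$, then $e'\cdot{}^ge$ vanishes on $S$ for all $g$. Hence $e'E=0$, so $e'$ vanishes on $S$. This shows that $U$ is dense in $S$. By Baire's theorem, applied to the preimage of $S$ in $\fn^*$, there is a dense orbit. It is unique, being open in its closure.
\end{proof}

We then say that $E$ \textbf{lies over} $O$.

\section{Representations over a given orbit}

\subsection{Projections of finite rank}

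\subsubsection{}
We fix an orbit $O$ and a point $x\in O$.

\begin{definition}
An \textbf{$O$-projection} is an element $P=e\,e_K\in\cH(G)$, where $e\in\cH(N)$ is a projection with $X_e\cap\overline O\subset O$ and $K\subset G$ is a compact open subgroup with ${}^ke=e$ for all $k\in K$.
\end{definition}

In this situation $X_e\cap\overline O$ is a compact subset of $O$, and $P$ is a projection. Since $O$ is open in $\overline O$ and $K$ can be taken arbitrarily small, every representation of $G$ with support $\overline O$ is acted on non-trivially by some $O$-projection.

\subsubsection{}
Let $L$ be $\Lambda_O$ or $R_x$, and let $\sigma$ be a unitary representation of $NL$. We realize $\Ind_{NL}^G\sigma$ on the functions $v:R\to\sigma$ which satisfy $v(lr)=\sigma(l)v(r)$ for $l\in L$ and are square-integrable on $L\backslash R$. The action is
\begin{equation}\label{eq model}
(nr\cdot v)(r')=\sigma(r'nr'^{-1})\,v(r'r).
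\end{equation}

\begin{lemma}\label{lem finite rank}
Suppose that $\sigma|_N$ is a finite multiple of $\pi_x$. Then the image of an $O$-projection on $\Ind_{NL}^G\sigma$ is finite-dimensional. It consists of locally constant functions with $N$-smooth values and with compact support modulo $\Lambda_O$.
\end{lemma}

\begin{proof}
A function $v$ in the image of $e\,e_K$ is right $(K\cap R)$-invariant, and $v(r)$ lies in the image of $\sigma({}^re)$. This image is finite-dimensional, and is zero unless $r^{-1}x\in X_e\cap O$. The set of such $r$ is compact modulo $R_x$, hence modulo $\Lambda_O$.
\end{proof}

\subsection{Case of a non-hyperbolic orbit}

\subsubsection{}
Here all simple modules are unitarizable.

\begin{proposition}\label{prop unitarizable}
A simple module $E$ over a non-hyperbolic orbit $O$ embeds, as an $L^1(G)$-module, into a unitary representation.
\end{proposition}

\begin{proof}
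By Lemma \ref{lem central}, the action of $\Lambda_O$ on $E$ commutes with $G$. So it is given by a character $\chi$, which is unitary since the action is isometric. By the same lemma we may extend $\pi_x$ to $N\Lambda_O$ by letting $\Lambda_O$ act by $\chi$. Let $\rho$ be the representation of $G$ induced from this extension.

We first check that $\cH(G)\cap\ker\rho$ annihilates $E$. Write $\phi\in\cH(G)$ as $\int_R\phi_r\delta_r\,dr$, where $r\mapsto\phi_r\in\cH(N)$ is locally constant and compactly supported, and put $\phi'_r:=\sum_{a\in\Lambda_O}\chi(a)\phi_{ra}$. By (\ref{eq model}),
$$(\rho(\phi)v)(r')=\int_{R/\Lambda_O}\pi_x({}^{r'}\phi'_r)\,v(r'r)\,dr .$$
So if $\rho(\phi)=0$ then every $\phi'_r$ vanishes on $O$, and hence annihilates $E$. Since $\phi$ acts on $E$ as $\int_{R/\Lambda_O}\phi'_r\delta_r\,dr$, it annihilates $E$ as well.

Choose an $O$-projection $P$ with $PE\neq0$. By Lemma \ref{lem finite rank}, $\rho(P\cH(G)P)$ is a finite-dimensional $C^*$-algebra, and by the last paragraph it acts on $PE$. Choose $q\in P\cH(G)P$ such that $\rho(q)$ is a minimal projection of this algebra and $qE\ne0$. Choose a unit vector $\xi=\rho(q)\xi$ and a non-zero vector $w=qw\in E$. For $\phi\in\cH(G)$, minimality gives $\rho(q\phi q)=\langle\rho(\phi)\xi,\xi\rangle\rho(q)$, and therefore
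$$q\phi w=\langle\rho(\phi)\xi,\xi\rangle\, w .$$
By continuity this holds for all $\phi\in L^1(G)$. Applying it to $\phi^*\phi$, we see that $\phi w=0$ implies $\rho(\phi)\xi=0$. Hence $\phi w\mapsto\rho(\phi)\xi$ is a well-defined non-zero morphism from $E$ to $\rho$. It is injective because $E$ is simple.
\end{proof}

\subsubsection{}
In the next statement the orbit is allowed to vary.

\begin{proposition}\label{prop regular}
Let $\rho$ be a direct sum of irreducible unitary representations, each lying over a non-hyperbolic orbit. If $\pi$ is unitary and $\ker\rho\subset\ker\pi$, then $\pi\prec\rho$.
\end{proposition}

\begin{proof}
We may assume that $\pi$ is irreducible, so that $\ker\pi$ is a prime ideal. Grouping the summands of $\rho$ according to the finitely many possible tori $\bA_O$, we may then assume that all of them have the same torus $\bA'$. Let $N'$ be the intersection of the corresponding groups $N_O$. Then $A'$ is central in $G/N'$. The group $N'$ acts trivially in $\rho$, and hence in $\pi$.

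Let $G'\subset G$ be the intersection of the kernels of the homomorphisms $|\eta|$, where $\eta$ runs over the $F$-rational characters of $\bG$ trivial on $\bA'$. It is an open normal subgroup with abelian quotient, and $G'/NA'$ is compact. Every compact subset of $G'/N'$ therefore lies in an open subgroup which is compact modulo the central subgroup $A'$. So $G'/N'$ has polynomial growth, and by \cite{BLSV} it is $*$-regular. Restricting the inclusion of kernels to $L^1(G')$, we get $\pi|_{G'}\prec\rho|_{G'}$. Inducing back,
$$\pi\prec\pi\otimes\ell^2(G/G')\prec\rho\otimes\ell^2(G/G')\prec\bigoplus_{\theta}\rho\otimes\theta,$$
where $\theta$ runs over the unitary characters of $G/G'$. Each summand of $\rho$ is induced from a subgroup $NR_x$, which lies in $G'$ since $R_x/A'$ is compact. Hence $\rho\otimes\theta\cong\rho$.
\end{proof}

\subsection{Case of a hyperbolic orbit}

\subsubsection{}
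Given a weight $\alpha$, let $\nu_\alpha:G\to\mathbb R_{>0}$ be the character which is trivial on $N$ and agrees with $|\alpha|$ on $A$. It exists because a power of $\alpha$ extends to $\bR$.

\begin{proposition}\label{prop decay}
Let $\pi$ be an irreducible unitary representation over a hyperbolic orbit $O$. Write $\pi=\Ind_{NR_x}^G\sigma$ as in \S\ref{sssec mackey}. Then $\sigma|_N$ is a finite multiple of $\pi_x$. Moreover, there is a weight $\alpha$ such that $\nu:=\nu_\alpha$ has the following properties.
\begin{enumerate}
\item The set of $t\in\mathbb R$ with $\pi\otimes\nu^{it}\cong\pi$ is discrete.
\item For every $O$-projection $P$ and all $v,w\in\cH(G)P\pi$, there is a constant $C$ such that
$$|\langle\pi(g)v,w\rangle|\le C\min\{\nu(g),\nu(g)^{-1}\}^{1/2}\qquad(g\in G).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $f\in x$ fixed by $A_O$, and an $A$-stable complete flag of ideals $\mathfrak i_j$ of $\fn$. The Vergne polarization $\fm$, which is the sum of the radicals of $f([\cdot,\cdot])$ on the $\mathfrak i_j$, is $A_O$-stable. Since $\fm/\fn_f$ is dual to $\fn/\fm$, the torus $A_O$ acts non-trivially on $\fn/\fm$. Let $\fn'$ be the largest of the subalgebras $\fm+\mathfrak i_j$ for which $A_O$ acts non-trivially on $\fn/\fn'$. The determinant of this action is non-trivial, and is the restriction of a weight $\alpha$.

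Realize $\pi_x$ as induced from $M$. For $a\in A_O$, let $\omega_a$ be the unitary operator sending $u$ to a positive multiple of the function $n\mapsto u(a^{-1}na)$. This is a representation of $A_O$, and $\omega_a\pi_x(n)\omega_a^{-1}=\pi_x(ana^{-1})$. For a smooth vector $u$, put
$$\bar u(n):=\Big(\int_{M\backslash N'}|u(n'n)|^2\,dn'\Big)^{1/2}.$$
This is a bounded compactly supported function on $N'\backslash N$, and $|\langle u,u'\rangle|\le\int\bar u\,\bar u'$. Conjugation by $a$ scales the invariant measure on $N'\backslash N$ by $|\alpha(a)|$. Hence replacing $u$ by $\pi_x(n)\omega_au$ multiplies $\|\bar u\|_1$ by $|\alpha(a)|^{1/2}$ and $\|\bar u\|_\infty$ by $|\alpha(a)|^{-1/2}$. For smooth $u,u'$ we obtain
\begin{equation}\label{eq decay}
|\langle\pi_x(n)\omega_au,u'\rangle|\le C_{u,u'}\min\{|\alpha(a)|,|\alpha(a)|^{-1}\}^{1/2}\qquad(n\in N,\ a\in A_O).
\end{equation}

\medskip

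Write $\sigma|_N=\pi_x\otimes T$, with $T$ a multiplicity space. For $r\in R_x$ we have $\sigma(r)=\omega_r\otimes\tau_r$, with unitary factors unique up to scalars. For $a\in\Lambda_O$ we use the $\omega_a$ defined above, so that $a\mapsto\tau_a$ is a representation. Since $a$ commutes with $r$,
$$\sigma(r)(1\otimes\tau_a)\sigma(r)^{-1}=c_a(r)\,(1\otimes\tau_a)$$
for a scalar $c_a(r)$. The function $c_a$ is a continuous character of the profinite group $R_x/\Lambda_O$, so it has finite order. Thus $c_a=1$ for $a$ in a subgroup $\Lambda'\subset\Lambda_O$ of finite index, and for these $a$ the operator $\tau_a$ is a scalar by Schur's lemma. Averaging the conjugates by the $\tau_r$ of a rank one projection, over the compact group $R_x/\Lambda'$, gives a positive operator of trace one on $T$ which commutes with all $\tau_r$. By Schur's lemma again, $\dim T<\infty$.

\medskip

Choose $a\in\Lambda_O$ with $|\alpha(a)|\ne1$. If $\pi\otimes\nu^{it}\cong\pi$ then $\sigma\otimes\nu^{it}\cong\sigma$, so the finite spectrum of $\tau_a$ is stable under multiplication by $|\alpha(a)|^{it}$. This gives (1).

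It is enough to prove (2) for $v,w\in P\pi$. By Lemma \ref{lem finite rank} there is a compact $Q\subset R$ such that $v$ and $w$ are supported in $\Lambda_OQ$, and on $Q$ they take finitely many values, all $N$-smooth. By (\ref{eq model}),
$$|\langle\pi(nr)v,w\rangle|\le C\int_Q|\langle\sigma(r'nr'^{-1})v(r'r),w(r')\rangle|\,dr' .$$
The integrand vanishes unless $r'r=ar''$ with $a\in\Lambda_O$ and $r''\in Q$. In that case $v(r'r)=(\omega_a\otimes\tau_a)v(r'')$, and the ratio $\nu(nr)/|\alpha(a)|$ is bounded above and below. Now apply (\ref{eq decay}).
\end{proof}

\subsubsection{}
Keep these notations, and choose $P$ with $P\pi\ne0$. For $s\in\mathbb C$ and $\phi\in\cH(G)$ put $\pi_s(\phi):=\pi(\nu^s\phi)$. Multiplication by $\nu^s$ is an automorphism of $\cH(G)$ fixing $P$. So $\pi_s$ gives an irreducible representation of $P\cH(G)P$ on the finite-dimensional space $P\pi$. For imaginary $s$ this representation determines the class of $\pi\otimes\nu^s$, since it determines a non-zero positive definite matrix coefficient.

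\begin{corollary}\label{cor analytic}\
\begin{enumerate}
\item If $\phi\in L^1(G)$ is annihilated by $\pi\otimes\nu^{it}$ for all $t$ in an interval of positive length, then $\pi(\phi)=0$.
\item There are $s$ with $|{\rm Re}\,s|<\frac12$ and a self-adjoint $\phi\in P\cH(G)P$ such that $\pi_s(\phi)$ has a non-real eigenvalue.
\item $G$ is neither Hermitian nor $*$-regular.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $v,w$ in the dense subspace $\cH(G)P\pi$, the function $s\mapsto\int\nu(g)^s\langle\pi(g)v,w\rangle\,d\phi(g)$ is holomorphic for $|{\rm Re}\,s|<\frac12$. It vanishes on a segment, hence at $0$.

(2) Otherwise, for every self-adjoint $\phi$, the entire function $\tr\pi_s(\phi)$ is real on an open set, hence constant. The representations $\pi_{it}$ of $P\cH(G)P$ are then all isomorphic, contrary to Proposition \ref{prop decay}(1).

(3) For $s$ as in (2), the representation $\pi_s$ on $P\pi$ extends continuously to $PL^1(G)P$, by Proposition \ref{prop decay}(2). So $\phi$ has non-real spectrum in this algebra, and hence in $L^1(G)$.

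Choose a compact interval $J$ of positive length with $\pi\otimes\nu^{it}\not\cong\pi$ for $t\in J$, and put $\rho:=\bigoplus_{t\in J}\pi\otimes\nu^{it}$. By (1), $\ker\rho\subset\ker\pi$. If $\pi\prec\rho$, the representation of $PC^*(G)P$ on $P\pi$ factors through the image of this algebra in $C(J,\End(P\pi))$. By \cite[2.10.2]{Di} it is then contained in the evaluation at some $t\in J$. This gives $\pi\cong\pi\otimes\nu^{it}$, a contradiction.
\end{proof}

\section{Properties of the group algebra}

\subsection{Statements of the criteria}

In the three theorems $\bG$ is an arbitrary connected linear algebraic group over $F$. By Claim \ref{clm nonamenable}, we may keep our standing assumption in the proofs.

\subsubsection{}
The first criterion involves all orbits.

\begin{theorem}\label{thm herm}
The following are equivalent: $G$ is Hermitian; $G$ is $*$-regular; no coadjoint orbit of $G$ is hyperbolic.
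\end{theorem}

\begin{proof}
If there is a hyperbolic orbit, apply Corollary \ref{cor analytic}(3). Suppose there is none. Every unitary representation is weakly equivalent to a direct sum of irreducible ones, so Proposition \ref{prop regular} shows that $G$ is $*$-regular. Suppose that a self-adjoint $\phi\in L^1(G)$ has a non-real number $z$ in its spectrum. Replacing $z$ by $\bar z$ if needed, $\phi-z$ has no left inverse in the unitization of $L^1(G)$. So $z$ is an eigenvalue of $\phi$ on a simple module, contrary to Proposition \ref{prop unitarizable}.
\end{proof}

\subsubsection{}
The second criterion involves closed orbits.

\begin{theorem}\label{thm wiener}
$G$ is Wiener if and only if no closed coadjoint orbit of $G$ is hyperbolic.
\end{theorem}

\begin{proof}
Suppose that a closed hyperbolic orbit lies over $O$, and let $\pi$ be an irreducible unitary representation over $O$. By Lemma \ref{lem closed admissible} below it is admissible, so its smooth vectors form an irreducible representation, equal to $\cH(G)P\pi$ for an $O$-projection $P$. Twist this representation by $\nu^s$, with $s$ as in Corollary \ref{cor analytic}(2). The twist has bounded matrix coefficients by Proposition \ref{prop decay}(2), so $G$ is not Wiener by Lemma \ref{lem obstruction}.

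\medskip

Conversely, suppose that no closed orbit is hyperbolic. Notice that every proper closed two-sided ideal annihilates some simple module. Indeed, it misses some $e_K$, so the quotient has a non-zero idempotent and is not a radical algebra. Given such an ideal $I$, choose a simple module $E$ annihilated by $I$ and lying over an orbit $O$ with $\dim\widetilde O$ as small as possible.

Let $\mathcal J\subset\cH(N)$ be the ideal of elements vanishing on $\overline O\smallsetminus O$. It is stable under conjugation by $G$, so $\mathcal J\cH(G)$ is a two-sided ideal of $\cH(G)$. A simple module annihilated by $\ker E+\mathcal J\cH(G)$ would have support in $\overline O\smallsetminus O$, contrary to minimality. Hence this sum is dense in $L^1(G)$.

Given a compact open subgroup $K$, we can therefore find $y\in\mathcal J\cH(G)$ such that $e_K-y$ acts on $E$ with norm less than $1$. Then $e_Kye_K$ acts invertibly on $E^K$. It belongs to $\mathcal J\cH(G)$, and $\mathcal J$ is an increasing union of finite-dimensional $C^*$-algebras. So $e\cdot e_Kye_K=e_Kye_K$ for some projection $e\in\mathcal J$, and thus $E^K\subset eE$.

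By Lemma \ref{lem admissible closed} below, applied to the smooth vectors of $E$, a closed coadjoint orbit lies over $O$. So $O$ is not hyperbolic. By Proposition \ref{prop unitarizable}, $I$ annihilates a non-zero unitary representation, namely the closure of the image of $E$. Hence it annihilates an irreducible one.
\end{proof}

\subsubsection{}
The third criterion involves generic orbits.

\begin{theorem}\label{thm unique}
$G$ is $C^*$-unique if and only if it is amenable and the union of its non-hyperbolic coadjoint orbits is dense in $\fg^*$.
\end{theorem}

\begin{proof}
Suppose that the union is dense. By Corollary \ref{cor weights}, the closure $Z\subset X$ of the union of the hyperbolic orbits is nowhere dense. Let $\rho$ be a unitary representation with $\ker\rho=0$. We must show that it is faithful on $C^*(G)$. We may assume that $\rho=\rho_1\oplus\rho_2$, where $\rho_1$ and $\rho_2$ are sums of irreducible representations over non-hyperbolic and hyperbolic orbits respectively.

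Let $\phi=\int_R\delta_r\phi_r\,dr\in\ker\rho_1$, with $\phi_r\in L^1(N)$. If $\mu\in\cH(N)$ vanishes on $Z$ then $\phi\mu\in\ker\rho=0$. As $\cH(N)$ has countable dimension, for almost every $r$ we get $\phi_r\mu=0$ for all such $\mu$. Then $\pi_x(\phi_r)=0$ for all $x\notin Z$, hence for all $x$, and $\phi_r=0$. So $\ker\rho_1=0$, and Proposition \ref{prop regular} shows that $\rho_1$ is faithful on $C^*(G)$.

\medskip

Now suppose that there is a non-empty open $R$-stable $U\subset X$ consisting of hyperbolic orbits. The representations lying over orbits in $U$ form a non-empty open subset of the unitary dual $\widehat G$: they are those not annihilated by the ideal of $\cH(N)$ corresponding to $X\smallsetminus U$. Since $G$ is of type I, this subset contains a non-empty open Hausdorff subset $V_0$ (\cite[4.4.5]{Di}). There are finitely many weights, so after shrinking $V_0$ we may assume that one $\nu$ satisfies Proposition \ref{prop decay} for all $\pi$ in a dense subset $D\subset V_0$.

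Fix $\pi_0\in D$. For a small $t_0\neq0$, the twist $\pi_0\otimes\nu^{it_0}$ is a point of $V_0$ different from $\pi_0$. By the continuity of twisting, there are an open neighborhood $V\subset V_0$ of $\pi_0$ and an open interval $J\ni t_0$ such that $V\otimes\nu^{it}$ is disjoint from $V$ for $t\in J$. Let $\rho$ be the sum of the representations in the proper closed subset $\widehat G\smallsetminus V$. It is not faithful on $C^*(G)$. But an element of $\ker\rho$ is annihilated by $D\cap V$, by Corollary \ref{cor analytic}(1), and hence by $V$. So $\ker\rho=0$, and $\rho$ defines a second $C^*$-norm.
\end{proof}

\subsection{Lemmas for Theorem \ref{thm wiener}}\label{ssec lemmas}

\subsubsection{}
To detect closed orbits in $\fg^*$, rather than in $\fn^*$, we refine the notion of support. A Lie ring $\fk$ which is a free $\mathbb Z_p$-module of finite rank is \textbf{uniform} if $[\fk,\fk]\subset2p\,\fk$. It corresponds to a uniform pro-$p$ group $K=\exp\fk$, and $\exp$ preserves Haar measure. We use the following form of the orbit method (\cite{Ja}, \cite{BS}), in which the factor $2$ matters only for $p=2$. For every irreducible smooth representation $\tau$ of $K$, there are a $K$-orbit $\Omega_\tau$ of characters of $2\fk$ and a constant $c_\tau>0$ such that
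\begin{equation}\label{eq character}
\tr\tau(\exp Y)=c_\tau\sum_{\xi\in\Omega_\tau}\xi(Y)\qquad(Y\in2\fk).
\end{equation}
The positivity of the constants has the following consequence.
\begin{itemize}
\item[($*$)] If $\fk'\subset\fk$ is a uniform subring, the set of restrictions to $2\fk'$ of the elements of $\Omega_\tau$ is the union of the $\Omega_{\tau'}$, over the constituents $\tau'$ of $\tau|_{K'}$.
\end{itemize}

\subsubsection{}
Split the lower central series of $\fn$ by $R$-stable subspaces, $\fn=\bigoplus_j\fn^{(j)}$, and choose lattices $L_j\subset\fn^{(j)}$. The lattice $\bigoplus_jp^{-m_j}L_j$ is uniform if each $m_j$ is large compared with the previous ones. Choose an increasing sequence $\fn_1\subset\fn_2\subset\cdots$ of such lattices, with union $\fn$. As $R/A$ is compact, $\fr$ has arbitrarily small $R$-stable uniform lattices. Choose one, $\fk_R$, which exponentiates to a compact open subgroup $K_R\subset R$ and satisfies $[\fk_R,L_j]\subset2pL_j$ for all $j$.

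The lattices $\fk_i:=\fn_i\oplus\fk_R$ are uniform, with corresponding groups $K_i=\exp(\fn_i)K_R$. Their union $\fh=\fn\oplus\fk_R$ is $G$-stable, and $\exp$ is a $G$-equivariant bijection from $\fh$ onto the open normal subgroup $H:=NK_R$.

The $K_R$-orbits in $O$ are open in $O$. They are closed in $X$, since $N$-orbits in $\fn^*$ are closed. So $K_RC$ is closed in $X$ for every compact $C\subset O$.

\begin{definition}
For a smooth representation $E$ of $H$, let $W(E)$ be the set of $\ell\in\fg^*$ such that, for every $i$, the character $\psi\circ\ell|_{2\fk_i}$ lies in $\Omega_\tau$ for some irreducible $\tau\subset E|_{K_i}$.
\end{definition}

For a subgroup $\fk\subset\fg$ we put $\fk^\perp:=\{\ell \ |\ \psi\circ\ell|_\fk=1\}$. We call $K=\exp\fk$ \textbf{small} if $\fk=2p^m\fk_1$ with $m\geq0$. Small subgroups form a basis of neighborhoods of $1$, and the corresponding compact sets $\fk^\perp$ exhaust $\fg^*$.

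\begin{lemma}\label{lem W}\
\begin{enumerate}
\item $W(E)$ is closed, and is non-empty if $E\ne0$. If $E$ is an $H$-submodule of a smooth representation of $G$, then $W(gE)=gW(E)$ for $g\in G$.
\item $W(E)=W(E')\cup W(E/E')$ for a submodule $E'$. If $E$ is a sum of submodules $E_\iota$, then $W(E)$ is the closure of $\bigcup_\iota W(E_\iota)$.
\item For small $K$, we have $E^K\ne0$ if and only if $W(E)$ meets $\fk^\perp$. If $E^K$ generates $E$, then $W(E)$ is the closure of $H\cdot(W(E)\cap\fk^\perp)$.
\item The image of $W(E)$ in $X$ is contained in $\supp E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_i(E)$ be the union of the $\Omega_\tau$ over $\tau\subset E|_{K_i}$. By ($*$), restriction maps $W_{i+1}(E)$ onto $W_i(E)$. Characters of $2\fh$ extend to $\fg$, so $W(E)$ maps onto each $W_i(E)$. Also by ($*$), $W(E)$ does not change if the $\fk_i$ are replaced by another increasing sequence of uniform lattices with union $\fh$, for example by their conjugates. This gives (1) and the first part of (2).

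The sets $W(\cdot)$ are stable under translation by $(2\fh)^\perp$. A closed set $Y$ with this property equals $\bigcap_i\big(Y+(2\fk_i)^\perp\big)$. Since $W_i(\sum E_\iota)=\bigcup W_i(E_\iota)$, the second part of (2) follows.

Integrating (\ref{eq character}) over $\fk$, we see that a representation $\tau$ of $K_j$ has $\tau^K\neq0$ exactly when $\Omega_\tau$ contains a character trivial on $\fk$. This gives the first part of (3). If $E^K$ generates $E$, then every constituent of $E|_{K_i}$ occurs in a constituent $\tau$ of $E|_{K_j}$ with $\tau^K\ne0$, for some $j\geq i$. The orbit $\Omega_\tau$ is then contained in the image of $K_j\cdot(W(E)\cap\fk^\perp)$. So $W(E)\subset H\cdot(W(E)\cap\fk^\perp)+(2\fk_i)^\perp$ for all $i$, which gives the second part.

Let $\ell\in W(E)$ and $f:=\ell|_\fn$. By ($*$), $\psi\circ f|_{2\fn_i}\in\Omega_{\tau}$ for some irreducible representation $\tau$ of $\exp\fn_i$ occurring in $E$. The central idempotent of $\tau$ does not annihilate $E$, so $\tau$ occurs in $\pi_x$ for some $x\in\supp E$. Comparing (\ref{eq character}) with the character formula for $\pi_x$, we see that $\Omega_\tau$ consists of restrictions of characters $\psi\circ f'$ with $f'\in x$. Letting $i\to\infty$, we find that $f$ is a limit of points in the preimage of $\supp E$, which is closed.
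\end{proof}

\subsubsection{}
We can now prove the two lemmas used above.

\begin{lemma}\label{lem admissible closed}
Let $E$ be a smooth representation of $G$ with support $\overline O$. Suppose that for every compact open subgroup $K$ there is a projection $e\in\cH(N)$ with $X_e\cap\overline O\subset O$ and $E^K\subset eE$. Then a closed coadjoint orbit lies over $O$.
\end{lemma}

\begin{proof}
The set $W(E)$ is non-empty, closed and $G$-stable, so it contains a closed orbit. It is thus enough to show that $W(E)\cap\fk^\perp$ lies over $O$ for every small $K$. Let $E_0$ be the $H$-module generated by $E^K$. Since $E/E_0$ has no $K$-invariants, $W(E)\cap\fk^\perp\subset W(E_0)$.

The set $C:=K_R(X_e\cap\overline O)\subset O$ is closed in $X$. If $\mu\in\cH(N)$ vanishes on $C$ and $h\in H$, then $\mu\cdot{}^he$ vanishes on $\overline O$, so $\mu$ annihilates $hE^K$. Hence $\supp E_0\subset C$, and we conclude by Lemma \ref{lem W}(4).
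\end{proof}

\begin{lemma}\label{lem closed admissible}
Suppose that a closed coadjoint orbit $\Omega$ lies over a hyperbolic orbit $O$. Then every irreducible unitary representation $\pi$ over $O$ is admissible.
\end{lemma}

\begin{proof}
Realize $\pi=\Ind_{NR_x}^G\sigma$ as in (\ref{eq model}). Take a non-zero $v$ in the image of an $O$-projection, and a small $K$ fixing $v$. Let $E_0$ and $E$ be the spans of $Hv$ and $Gv$. By Lemma \ref{lem finite rank} and (\ref{eq model}), $\supp E_0$ is contained in finitely many $K_R$-orbits in $O$. So the compact set $Q:=W(E_0)\cap\fk^\perp$ lies over $O$. By Lemma \ref{lem W}, $W(E)=\overline{GQ}$.

Fix $\ell\in\Omega$. As $\widetilde O$ is a homogeneous space, there is a compact $G_c\subset G$ such that every element of $Q$ has the same restriction to $\fn$ as an element of $G_c\ell$. So $Q\subset G_c\ell+Q'$ for a compact $Q'\subset\fn^\perp$. The group $G$ acts on $\fn^\perp$ through the compact group $R/A$, so $GQ'$ is compact and $\Omega+GQ'$ is closed. Hence $W(E)\subset\Omega+GQ'$, and $W(E)$ lies over $O$.

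Let $K'$ be any small subgroup. The image of $W(E)\cap(\fk')^\perp$ in $X$ is a compact subset $C'\subset O$. For a $K_R$-orbit $C\subset O$, restricting functions to $\{r \ |\ r^{-1}x\in C\}$ gives a quotient $H$-module $E_C$ of $E$, with support in $C$. By Lemma \ref{lem W}, $E_C^{K'}=0$ unless $C$ meets $C'$. So the functions in $E^{K'}$ are supported on finitely many double cosets in $R_x\backslash R/(K'\cap R)$. Their values at a given point lie in a finite-dimensional space, since $\sigma|_N$ is admissible by Proposition \ref{prop decay}. Thus $E^{K'}$ is finite-dimensional, and it is dense in $\pi^{K'}$.
\end{proof}

\subsection{Examples}\label{ssec examples}

\subsubsection{}\label{sssec contracting}
Suppose that some cocharacter of $\bA$ is positive on all weights. Then every closed coadjoint orbit lies in $\fn^\perp$, on which $A$ acts trivially. So $G$ is Wiener. This applies to a minimal parabolic subgroup of any reductive group. By Corollary \ref{cor weights}, such a subgroup is Hermitian exactly when all components of the relative root system have rank one.

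\subsubsection{}
Let $\fn$ be the three-dimensional Heisenberg algebra, or its direct sum with a line. In the table we list the weights of the two generators, of their bracket, and of the additional line. The torus $\bA$ has rank one in the first two rows, and in the last two rows $\alpha,\beta$ is a basis of its characters.
$$
\begin{array}{l|c|c}
\text{weights} & \text{Wiener} & C^*\text{-unique}\\ \hline
1,\ -1,\ 0 & \text{no} & \text{no}\\
1,\ -1,\ 0,\ 1 & \text{no} & \text{yes}\\
\alpha,\ \beta,\ \alpha+\beta & \text{yes} & \text{no}\\
\alpha,\ \beta,\ \alpha+\beta,\ \alpha & \text{yes} & \text{yes}
\end{array}
$$
Indeed, in all four cases $f\in\fn^*$ belongs to a hyperbolic orbit exactly when it is non-zero on the bracket and zero on the additional line. Such orbits are closed in the first two cases, so closed coadjoint orbits lie over them. In the last two cases \S\ref{sssec contracting} applies. None of these groups is Hermitian.

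\begin{thebibliography}{BLSV}

\bibitem[BE]{BE} B. Bekka and S. Echterhoff, \emph{On unitary representations of algebraic groups over local fields}, Represent. Theory 25 (2021).

\bibitem[Bo1]{Bo1} J. Boidol, \emph{$*$-regularity of exponential Lie groups}, Invent. Math. 56 (1980).

\bibitem[Bo2]{Bo2} J. Boidol, \emph{Group algebras with a unique $C^*$-norm}, J. Funct. Anal. 56 (1984).

\bibitem[BLSV]{BLSV} J. Boidol, H. Leptin, J. Sch\"urmann and D. Vahle, \emph{R\"aume primitiver Ideale von Gruppenalgebren}, Math. Ann. 236 (1978).

\bibitem[BS]{BS} M. Boyarchenko and M. Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. 165 (2008).

\bibitem[Br]{Br} O. Bratteli, \emph{Inductive limits of finite dimensional $C^*$-algebras}, Trans. Amer. Math. Soc. 171 (1972).

\bibitem[Di]{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

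\bibitem[HLM]{HLM} W. Hebisch, J. Ludwig and D. M\"uller, \emph{Sub-Laplacians of holomorphic $L^p$-type on exponential solvable groups}, J. London Math. Soc. 72 (2005).

\bibitem[Ho]{Ho} R. Howe, \emph{The Fourier transform for nilpotent locally compact groups. I}, Pacific J. Math. 73 (1977).

\bibitem[Ja]{Ja} A. Jaikin-Zapirain, \emph{Zeta function of representations of compact $p$-adic analytic groups}, J. Amer. Math. Soc. 19 (2006).

\bibitem[Le]{Le} H. Leptin, \emph{Ideal theory in group algebras of locally compact groups}, Invent. Math. 31 (1976).

\bibitem[LP]{LP} H. Leptin and D. Poguntke, \emph{Symmetry and nonsymmetry for locally compact groups}, J. Funct. Anal. 33 (1979).

\bibitem[Lo]{Lo} V. Losert, \emph{On the structure of groups with polynomial growth II}, J. London Math. Soc. 63 (2001).

\bibitem[Lu]{Lu} J. Ludwig, \emph{A class of symmetric and a class of Wiener group algebras}, J. Funct. Anal. 31 (1979).

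\bibitem[Ma]{Ma} G. W. Mackey, \emph{Unitary representations of group extensions. I}, Acta Math. 99 (1958).

\bibitem[Mo]{Mo} C. C. Moore, \emph{Decomposition of unitary representations defined by discrete subgroups of nilpotent groups}, Ann. of Math. 82 (1965).

\bibitem[Pa]{Pa} T. W. Palmer, \emph{Banach algebras and the general theory of $*$-algebras, Vol. II}, Cambridge University Press, 2001.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Po]{Po} D. Poguntke, \emph{Algebraically irreducible representations of $L^1$-algebras of exponential Lie groups}, Duke Math. J. 50 (1983).

\bibitem[SW]{SW} E. Samei and M. Wiersma, \emph{Quasi-Hermitian locally compact groups are amenable}, Adv. Math. 359 (2020).

\end{thebibliography}

\end{document}
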